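\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\nc}{nc}

\title[Hodge--Riemann relations via the Bochner formula]{From the Bochner formula on the sphere to the Hodge--Riemann relations for valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotrbat\'y and Wannerer proved the Hodge--Riemann relations for smooth translation-invariant valuations, with Euclidean balls as reference bodies, by a long computation with highest weight vectors. We give a short proof of their theorem, including its hard Lefschetz part, that needs neither these vectors nor the classification of $\SO(n)$-types. We show that a smooth valuation is determined by a finite sequence of transverse traceless tensors on the sphere. In these terms the Lefschetz isomorphism is the identity, and the Hodge--Riemann form is the quadratic form of a shifted Hodge Laplacian, whose positivity follows from the Bochner formula. The highest weight vectors are recovered as a by-product.
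\end{abstract}

\maketitle

\section{Introduction}

A complex-valued function $\phi$ on the convex bodies in $\RR^n$ is called a valuation if
$$\phi(K\cup K')+\phi(K\cap K')=\phi(K)+\phi(K')$$
whenever $K\cup K'$ is convex. The basic examples come from the mixed volume $V$. Among the continuous translation-invariant valuations, Alesker singled out the dense subspace $\Val^\infty=\bigoplus_{r=0}^n\Val_r^\infty$ of smooth valuations, graded by the degree of homogeneity. It is a Fr\'echet space, and Bernig and Fu \cite{BF} equipped it with a continuous, commutative, and associative product, the convolution. This product is characterized by
$$\vol(\,\cdot+A)*\vol(\,\cdot+A')=\vol(\,\cdot+A+A')$$
for convex bodies $A,A'$ with smooth, positively curved boundary.

Guided by K\"ahler geometry and by McMullen's work on simple polytopes \cite{McMullen}, Kotrbat\'y \cite{Kotrbaty} conjectured that this algebra satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. For Euclidean balls as reference bodies, the former is due to Alesker \cite{Alesker:HL} in the even case and to Bernig and Br\"ocker \cite{BB} in general. The latter were obtained in \cite{Kotrbaty} for even valuations and in degree one, and then in full by Kotrbat\'y and Wannerer \cite{KW}. Bernig, Kotrbat\'y, and Wannerer \cite{BKW} later settled the whole conjecture by deforming arbitrary reference bodies into balls. The Euclidean case thus also underlies the general theorem and the resulting inequalities between mixed volumes.

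The proof in \cite{KW} starts from the Alesker--Bernig--Schuster decomposition of the space of valuations into $\SO(n)$-types \cite{ABS}. A highest weight vector is constructed in every non-trivial type. Its Rumin differential, its Poincar\'e pairing, and its images under the Lefschetz operator and the Fourier transform are then computed, and the signs are read off from the results. We are not aware of an earlier proof of the Hodge--Riemann relations in all degrees that avoids the highest weight vectors.

\subsection{Main results}
Our aim is a direct proof of the theorem of Kotrbat\'y and Wannerer. Let $n\geq2$, let $D^n$ be the Euclidean unit ball, and put $\mu(K)=nV(K,\dots,K,D^n)$. The factor $n$ has no effect on the statement below. Powers of $\mu$ refer to the convolution.

\begin{theorem}\label{thm:main}
Let $0\leq r\leq\frac n2$.
\begin{enumerate}
\item[(a)] \textnormal{Hard Lefschetz theorem.} The map $\Val_{n-r}^\infty\to\Val_r^\infty$, $\phi\mapsto\phi*\mu^{n-2r}$, is an isomorphism of topological vector spaces.
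\item[(b)] \textnormal{Hodge--Riemann relations.} If $\phi\in\Val_{n-r}^\infty$ is non-zero and $\phi*\mu^{n-2r+1}=0$, then
$$(-1)^r\,\phi*\overline\phi*\mu^{n-2r}>0.$$
\end{enumerate}
\end{theorem}

Let us outline the argument. A smooth valuation of degree $n-r$ can be viewed as a tensor field on $S^{n-1}$ that satisfies the two Bianchi identities of a curvature tensor. Its last non-vanishing trace is automatically trace-free and divergence-free. Conversely, any such tensor of the relevant type can be prescribed as this trace by inverting a shifted Laplacian. Removing the traces one at a time, we obtain in Theorem~\ref{thm:dec} an isomorphism
$$\Val_{n-r}^\infty\cong\bigoplus_{0\leq p<\min\{r,n-r\}}\calT_p,\qquad 1\leq r\leq n-1,$$
where $\calT_p$ is a space of transverse traceless tensors. The right-hand side is symmetric in $r$ and $n-r$, which gives (a). A valuation as in (b) has a single component $\omega\in\calT_{r-1}$, and we show that
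\begin{equation}\label{eq:Q}
(-1)^r\,\phi*\overline\phi*\mu^{n-2r}=(n-2r)!\int_{S^{n-1}}\big\langle\omega,\Delta\omega-(n-2r+1)\omega\big\rangle .
\end{equation}
Here $\Delta$ is the Hodge Laplacian on ordinary $(r-1)$-forms, applied componentwise. For $r\geq2$ the integral is positive by the Bochner formula, and for $r=1$ by the Poincar\'e inequality.

From valuation theory we use only the description of smooth valuations and their convolution by differential forms, which is also the starting point of \cite{KW}. No result of \cite{ABS}, \cite{KW}, or \cite{BKW} is needed. Section~\ref{s:hwv}, which plays no role in the proof of Theorem~\ref{thm:main}, recovers the highest weight vectors of \cite{KW}. We do not reprove the further formulas of \cite{KW} for the action of the pairing, pullback, pushforward, Fourier transform, and Lefschetz operator on those vectors.

\subsection{Further discussion}
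Several of our tools have precedents. K\"ahler identities and a Laplacian on the sphere bundle were introduced into valuation theory by Bernig and Br\"ocker \cite{BB} in their proof of (a). The observation that forms satisfying the first Bianchi identity are subject to the pointwise Hodge--Riemann relations is taken from \cite{BKW}. The calculus of Bianchi forms goes back to Calabi \cite{Calabi} and Kulkarni \cite{Kulkarni}. Commutation rules of the kind in Lemma~\ref{lem:comm} and the operator $H$ of Section~\ref{s:dec} belong to this calculus, see \cite{Herzlich,KL}.

Theorem~\ref{thm:dec} is in the spirit of York's decomposition of symmetric tensors \cite{York}. For $r=1$, the use of \eqref{eq:Q} is the classical proof of Minkowski's inequality by spherical harmonics; a Bochner method for general reference bodies in that degree is due to Shenfeld and van Handel \cite{SvH}. What we believe to be new is the reduction of valuations of every degree to transverse traceless tensors, together with formula \eqref{eq:Q}.

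\section{Valuations on convex bodies}

\subsection{Forms on the sphere bundle}
Throughout, $N=n-1$, and $(x,u)$ are the coordinates on $S\RR^n=\RR^n\times S^{n-1}$. Let
$$\Omega^{p,q}=\Omega^p(S^{n-1})\otimes{\textstyle\bigwedge^q}(\RR^n)^*$$
be the space of smooth, complex-valued, translation-invariant forms on $S\RR^n$ of degree $p$ in $du$ and degree $q$ in $dx$. We write $\langle\cdot,\cdot\rangle$ for the pointwise Hermitian product and $(\cdot,\cdot)$ for its integral over $S^{n-1}$. The differential $d$, its formal adjoint $\delta$, and $\Delta=d\delta+\delta d$ are the usual operators of the sphere, acting on the first factor.

The contact form is $\alpha=\sum u_i\,dx_i$ and the Reeb field is $T=\sum u_i\,\partial/\partial x_i$. A form $\eta$ is \emph{vertical} if $\alpha\wedge\eta=0$ and \emph{horizontal} if $\iota_T\eta=0$. Every form is the sum of its horizontal part and the vertical form $\alpha\wedge\iota_T\eta$. We put
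$$\calA^r=\{\tau\in d\,\Omega^{r-1,r}\mid\iota_T\tau=0\},\qquad1\leq r\leq N.$$
For a form of top degree we define
$$\int f\,\alpha\wedge(d\alpha)^N=\int_{S^{n-1}}f.$$
Since $\alpha\wedge(d\alpha)^N$ is a non-zero constant multiple of the volume form, exact forms have integral zero.

\subsection{Smooth valuations and convolution}
Integration of $\theta\in\Omega^{r-1,n-r}$ over the normal cycle defines a valuation $[\theta](K)=\int_{\nc(K)}\theta$. There is a unique vertical form $\eta\in\Omega^{r-1,n-r}$ for which $d(\theta+\eta)$ is vertical, and $D\theta=d(\theta+\eta)$ is called the Rumin differential of $\theta$.

Let $*_1\colon\Omega^{p,q}\to\Omega^{p,n-q}$ be $(-1)^{\binom{n-q}2}$ times the Hodge star of the second factor. It interchanges vertical and horizontal forms and satisfies $d\,*_1=(-1)^n*_1d$. The following facts are standard; they are collected in \cite[\S2]{BKW}.

\begin{theorem}\label{thm:forms}
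Let $1\leq r,s\leq N$.
\begin{enumerate}
\item[(a)] \textnormal{(Alesker \cite{Alesker:Mfds})} The map $\theta\mapsto[\theta]$ takes $\Omega^{r-1,n-r}$ onto $\Val_{n-r}^\infty$.
\item[(b)] \textnormal{(Bernig--Br\"ocker \cite{BB})} For $\theta\in\Omega^{r-1,n-r}$, one has $[\theta]=0$ if and only if $D\theta=0$.
\item[(c)] \textnormal{(Bernig--Fu \cite{BF})} Let $\theta_1\in\Omega^{r-1,n-r}$ and $\theta_2\in\Omega^{s-1,n-s}$ with $r+s\leq n$. Then $[\theta_1]*[\theta_2]=[\theta]$, where
$$*_1\theta=*_1\theta_1\wedge*_1D\theta_2,\qquad *_1D\theta=*_1D\theta_1\wedge*_1D\theta_2.$$
\end{enumerate}
\end{theorem}

Recall also that $\Val_n^\infty$ is spanned by the unit element $\vol$, and that $\Val^\infty_0$ consists of the constants. Since $\mu*\phi=\frac d{dt}\big|_{t=0^+}\phi(\,\cdot+tD^n)$, we have
\begin{equation}\label{eq:mun}
\mu^n=n!\vol(D^n).
\end{equation}

\begin{corollary}\label{cor:model}
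For $1\leq r\leq N$ there are linear bijections $\Val_{n-r}^\infty\to\calA^r$, $\phi\mapsto\tau_\phi$, that commute with complex conjugation and have the following properties.
\begin{enumerate}
\item[(a)] $\tau_\mu=d\alpha$, and $\tau_{\mu*\phi}=d\alpha\wedge\tau_\phi$ for $r<N$.
\item[(b)] If $\tau_\phi=d\xi$ with $\xi\in\Omega^{r-1,r}$, and if $\psi\in\Val_r^\infty$, then
$$\phi*\psi=N!\int\xi\wedge\tau_\psi.$$
\end{enumerate}
\end{corollary}

\begin{proof}
The valuation $\mu$ is the surface area, so up to sign it is represented by $\iota_T(dx_1\wedge\dots\wedge dx_n)=\pm*_1^{-1}\alpha$. As $d\alpha$ is horizontal, the operator $*_1D$ maps a form representing $\mu$ to $\varepsilon\,d\alpha$ for some sign $\varepsilon$. Define
$$\tau_{[\theta]}=\varepsilon^r*_1D\theta,\qquad\theta\in\Omega^{r-1,n-r}.$$
By Theorem~\ref{thm:forms}, this is a well-defined injection into $\calA^r$ that satisfies (a).

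If $d\xi\in\calA^r$, then $\theta=(-1)^n\varepsilon^r*_1^{-1}\xi$ has vertical differential. Hence $D\theta=d\theta$ and $\tau_{[\theta]}=d\xi$, which proves surjectivity. With this $\theta$, Theorem~\ref{thm:forms}(c) shows that $\phi*\psi$ is represented by $(-\varepsilon)^n*_1^{-1}(\xi\wedge\tau_\psi)$, a form of top degree on the sphere. Therefore $\phi*\psi=c\int\xi\wedge\tau_\psi$, where $c$ depends only on $n$. Taking $\phi=\mu$, $\xi=\alpha$, $\psi=\mu^N$ and using \eqref{eq:mun} gives $c=N!$.
\end{proof}

\section{Double forms}

\subsection{Linear algebra}
Let $\calD^{p,q}\subset\Omega^{p,q}$ be the subspace of horizontal forms. Its elements are the double forms on the sphere, that is, the sections of the complexified bundle $\bigwedge^pT^*S^{n-1}\otimes\bigwedge^qT^*S^{n-1}$.

Given a local orthonormal frame $f_1,\dots,f_N$ of the sphere, let $a_i$ and $b_i$ be exterior multiplication by $\langle f_i,du\rangle$ and $\langle f_i,dx\rangle$, respectively. These operators and their adjoints anticommute, except that $a_ia_i^*+a_i^*a_i=b_ib_i^*+b_i^*b_i=1$. The operators
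$$L=\sum a_ib_i,\qquad\Lambda=L^*=\sum b_i^*a_i^*,\qquad B=\sum a_ib_i^*,\qquad B^*=\sum b_ia_i^*$$
do not depend on the frame and preserve horizontal forms. Here $L$ is multiplication by $d\alpha$. The operator $B$ is the Lie derivative $\calL_T$, because both are derivations that annihilate forms on the sphere and send $dx_j$ to $du_j$. The anticommutation rules give, on $\calD^{p,q}$,
\begin{equation}\label{eq:sl2}
[\Lambda,L]=N-p-q,\qquad[B,B^*]=p-q,\qquad[B,\Lambda]=0.
\end{equation}

We call $\eta\in\calD^{p,p}$ \emph{primitive} if $\Lambda\eta=0$, and a \emph{Bianchi form} if $B\eta=0$. By \eqref{eq:sl2} we have $|B\eta|=|B^*\eta|$ on $\calD^{p,p}$, so Bianchi forms also satisfy $B^*\eta=0$.

At each point, $\ker\alpha=u^\perp\oplus u^\perp$ is a Hermitian vector space of complex dimension $N$ with fundamental form $d\alpha$. The unit complex numbers act on its exterior algebra with infinitesimal generator $\pm(B-B^*)$. Consequently, Bianchi forms in $\calD^{p,p}$ have Hodge type $(p,p)$. The Lefschetz theory of a Hermitian vector space \cite[\S1.2]{Huybrechts} therefore yields the following.

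\begin{proposition}\label{pro:linear}
\begin{enumerate}
\item[(a)] Let $\eta\in\calD^{p,p}$ be primitive and $j\geq0$. If $j>N-2p$, then $L^j\eta=0$. Otherwise $\Lambda^jL^j\eta$ is a positive constant multiple of $\eta$.
\item[(b)] Each $\tau\in\calD^{r,r}$ has a unique expansion
$$\tau=\sum_{p=0}^{\min\{r,N-r\}}L^{r-p}\tau_p$$
with primitive $\tau_p\in\calD^{p,p}$.
\item[(c)] If $\omega,\eta\in\calD^{p,p}$ are primitive Bianchi forms and $2p\leq N$, then
$$\omega\wedge L^{N-2p}\,\overline\eta=(-1)^p\,\frac{(N-2p)!}{N!}\,\langle\omega,\eta\rangle\,(d\alpha)^N.$$
\end{enumerate}
\end{proposition}

For $\tau\neq0$, let $p$ be the least index with $\tau_p\neq0$. We call $p$ the \emph{level} of $\tau$ and $\tau_p$ its \emph{leading term}. By (a), the leading term is a positive constant multiple of $\Lambda^{r-p}\tau$.

\subsection{Differential operators}
Let $\nabla$ be the Levi-Civita connection on double forms, write $\nabla_i=\nabla_{f_i}$, and put
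$$d'=\sum a_i\nabla_i,\qquad d''=\sum b_i\nabla_i,\qquad\delta'=-\sum a_i^*\nabla_i,\qquad\delta''=-\sum b_i^*\nabla_i.$$

\begin{lemma}\label{lem:comm}
Every horizontal form $\eta$ satisfies
\begin{equation}\label{eq:split}
d\eta=d'\eta+\alpha\wedge B\eta,\qquad\delta\eta=\delta'\eta+\alpha\wedge\Lambda\eta.
\end{equation}
Moreover, on horizontal forms,
\begin{align}
[\Lambda,d']&=-\delta'',&[\Lambda,d'']&=\delta',&[\Lambda,\delta']&=0,\label{eq:kahler}\\
[B^*,d']&=d'',&[B,d'']&=d',&[B,\delta']&=-\delta''.\label{eq:bianchi}
\end{align}
\end{lemma}

\begin{proof}
We have $d=\sum a_i\nabla^0_i$ and $\delta=-\sum a_i^*\nabla^0_i$, where $\nabla^0$ is the Levi-Civita connection on the first factor of $\Omega^{p,q}$ and the trivial connection on the second. The Levi-Civita connection of the sphere is the tangential part of the Euclidean derivative, so the horizontal part of $\nabla^0_i\eta$ is $\nabla_i\eta$. This gives the horizontal parts in \eqref{eq:split}. The vertical parts follow from Cartan's formula $d\iota_T+\iota_Td=B$ and from $\delta\iota_T+\iota_T\delta=\Lambda$, which is the adjoint of $d(\alpha\wedge\cdot)+\alpha\wedge d=L$.

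Since $\Lambda$, $B$, and $B^*$ are parallel, \eqref{eq:kahler} and \eqref{eq:bianchi} reduce to
\begin{align*}
[\Lambda,a_i]&=b_i^*,&[\Lambda,b_i]&=-a_i^*,&[\Lambda,a_i^*]&=0,\\
[B^*,a_i]&=b_i,&[B,b_i]&=a_i,&[B,a_i^*]&=-b_i^*,
\end{align*}
and these are immediate from the anticommutation rules.
\end{proof}

\section{Transverse traceless forms}\label{s:dec}

In this section we parametrize $\calA^r$ by the following spaces.

\begin{definition}
For $0\leq 2p<N$, let $\calT_p$ be the space of Bianchi forms $\omega\in\calD^{p,p}$ with $\delta\omega=0$. For $p=0$ we require in addition that $\omega$ be orthogonal to the linear functions $u_1,\dots,u_n$. For $\omega\in\calT_p$ put
$$H\omega=d(\alpha\wedge\omega+d''\omega),\qquad P\omega=\Delta\omega-(N-2p)\omega.$$
\end{definition}

By \eqref{eq:split}, the condition $\delta\omega=0$ says that $\omega$ is transverse, $\delta'\omega=0$, and traceless, $\Lambda\omega=0$.

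\begin{theorem}\label{thm:dec}
Let $1\leq r\leq N$. The map
$$\bigoplus_{0\leq p<\min\{r,n-r\}}\calT_p\to\calA^r,\qquad(\omega_p)\mapsto\sum_pL^{r-1-p}H\omega_p,$$
is a linear bijection.
\end{theorem}

Note that $p<\min\{r,n-r\}$ implies $2p<N$. The proof rests on three lemmas.

\begin{lemma}\label{lem:H}
If $\omega\in\calT_p$, then $H\omega\in\calA^{p+1}$ and $\Lambda H\omega=-P\omega$.
\end{lemma}

\begin{proof}
Since $B\omega=0$, we have $d\omega=d'\omega$ by \eqref{eq:split} and $Bd''\omega=d'\omega$ by \eqref{eq:bianchi}. Hence
$$H\omega=L\omega-\alpha\wedge d'\omega+d'd''\omega+\alpha\wedge Bd''\omega=L\omega+d'd''\omega.$$
Thus $H\omega$ is horizontal, and it is exact by definition.

The horizontal part of $dd\omega=0$ is $d'd'\omega=0$. Applying $B^*$ and using \eqref{eq:bianchi} and $B^*\omega=0$, we get $d'd''\omega=-d''d'\omega$. Next, $\delta''\omega=-[B,\delta']\omega=0$, so \eqref{eq:kahler} gives $\Lambda d'\omega=0$. By \eqref{eq:kahler} and \eqref{eq:split}, it follows that
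$$\Lambda d''d'\omega=\delta'd'\omega=\delta d\omega=\Delta\omega.$$
Finally, $\Lambda L\omega=(N-2p)\omega$ by \eqref{eq:sl2}. Altogether, $\Lambda H\omega=(N-2p)\omega-\Delta\omega$.
\end{proof}

\begin{lemma}\label{lem:P}
The operator $P$ maps $\calT_p$ bijectively onto itself. If $\omega\in\calT_p$ is non-zero, and if $p\geq1$ or $\int_{S^{n-1}}\omega=0$, then $(\omega,P\omega)>0$.
\end{lemma}

\begin{proof}
Let $p=0$. On spherical harmonics of degree $m$, the operator $\Delta-N$ has the eigenvalue $(m-1)(m+N)$. This is zero only for $m=1$ and negative only for $m=0$, and both claims follow.

Let $p\geq1$. The Bochner formula for $p$-forms on the unit sphere $S^N$ states that $\Delta=\nabla^*\nabla+p(N-p)$, see \cite{GM}. Applying it componentwise, we find that on all of $\Omega^{p,p}$
$$P=\Delta-(N-2p)\geq p(N-p)-(N-2p)=(p-1)(N-p)+p>0.$$
Being elliptic, self-adjoint, and positive, $P$ has a continuous inverse on the Fr\'echet space $\Omega^{p,p}$.

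Let $\omega\in\calT_p$. As $H\omega$ is closed and horizontal, it is a Bianchi form by \eqref{eq:split}. So is $P\omega=-\Lambda H\omega$, by \eqref{eq:sl2}. Moreover, $\delta P\omega=0$ because $\delta$ commutes with $\Delta$. Hence $P\calT_p\subset\calT_p$.

Now $\calT_p$ is a closed $\SO(n)$-invariant space of sections of a homogeneous vector bundle over the sphere. By Frobenius reciprocity and the Peter--Weyl theorem, its isotypic components are finite-dimensional and their sum is dense. The operator $P$ is injective and commutes with $\SO(n)$, so it maps each component onto itself. By continuity, $P^{-1}\calT_p\subset\calT_p$.
\end{proof}

\begin{lemma}\label{lem:leading}
If $\tau\in\calA^r$ is non-zero and has level $p$, then $p<\min\{r,n-r\}$ and $\tau_p\in\calT_p$.
\end{lemma}

\begin{proof}
From $d\tau=0$ and \eqref{eq:split} we obtain $B\tau=0$ and $d'\tau=0$. Then also $B^*\tau=0$, and so $d''\tau=[B^*,d']\tau=0$. Put $j=r-p$. The leading term $\tau_p$ is a positive multiple of $\Lambda^j\tau$. Hence it is a Bianchi form, and $\Lambda^{j+1}\tau=0$. By \eqref{eq:kahler},
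$$0=\Lambda^{j+1}d''\tau=d''\Lambda^{j+1}\tau+(j+1)\,\delta'\Lambda^j\tau=(j+1)\,\delta'\Lambda^j\tau.$$
Thus $\delta'\tau_p=0$, and $\delta\tau_p=0$ by \eqref{eq:split}.

If $p=r$, then $\tau=\tau_p$ would be both exact and coclosed, hence zero. So $p<r$. Proposition~\ref{pro:linear}(b) gives $p\leq N-r<n-r$.

Finally, suppose $p=0$. By Proposition~\ref{pro:linear}(a), the exact form $L^{N-r}\tau$ equals $\tau_0\,(d\alpha)^N$. Since $dx_i\wedge(d\alpha)^N=u_i\,\alpha\wedge(d\alpha)^N$, we conclude that
$$\int_{S^{n-1}}u_i\tau_0=\int dx_i\wedge L^{N-r}\tau=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Multiplication by $d\alpha$ preserves exact horizontal forms, so the map is well defined by Lemma~\ref{lem:H}. Let $\omega\in\calT_p$. Since $P\omega$ is primitive, Lemma~\ref{lem:H} and \eqref{eq:sl2} show that
\begin{equation}\label{eq:W}
H\omega=W-\frac1{N-2p}\,LP\omega\quad\text{with a primitive form }W\in\calD^{p+1,p+1}.
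\end{equation}
Hence, if $\omega\neq0$ and $p<\min\{r,n-r\}$, the form $L^{r-1-p}H\omega$ has level $p$ and leading term $-P\omega/(N-2p)\neq0$. A sum of non-zero forms of distinct levels is non-zero, which proves injectivity.

Let $\tau\in\calA^r$ be non-zero of level $p$. By Lemmas~\ref{lem:leading} and \ref{lem:P}, we have $p<\min\{r,n-r\}$, and there is $\omega\in\calT_p$ with $P\omega=-(N-2p)\tau_p$. Then $\tau-L^{r-1-p}H\omega\in\calA^r$ is zero or has level greater than $p$. After finitely many such steps we reach zero, which proves surjectivity.
\end{proof}

\section{Hard Lefschetz theorem and Hodge--Riemann relations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=0$ both statements follow from \eqref{eq:mun}. Assume $1\leq r\leq\frac n2$.

(a) Under Corollary~\ref{cor:model}, the map in question becomes $L^{n-2r}\colon\calA^r\to\calA^{n-r}$. Theorem~\ref{thm:dec} identifies both spaces with $\calT_0\oplus\dots\oplus\calT_{r-1}$, and $L^{n-2r}$ then becomes the identity. So $\phi\mapsto\phi*\mu^{n-2r}$ is a continuous linear bijection of Fr\'echet spaces. By the open mapping theorem it is a topological isomorphism.

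(b) Put $p=r-1$, so that $N-2p=n-2r+1$. For $\omega\in\calT_p$, equation \eqref{eq:W} and Proposition~\ref{pro:linear}(a) give
\begin{equation}\label{eq:LH}
L^{n-2r}H\omega=-\frac1{N-2p}\,L^{N-2p}P\omega,\qquad L^{n-2r+1}H\omega=0.
\end{equation}

Write $\tau_\phi=\sum_{q=0}^{p}L^{p-q}H\omega_q$ as in Theorem~\ref{thm:dec}, and set $\omega=\omega_p$. If $r\geq2$, the hypothesis on $\phi$ and \eqref{eq:LH} yield
$$0=L^{n-2r+1}\tau_\phi=\sum_{q=0}^{p-1}L^{n-r-q}H\omega_q.$$
By Theorem~\ref{thm:dec}, applied to $\calA^{n-r+1}$, we get $\omega_q=0$ for $q<p$. Thus for every $r$ we have $\tau_\phi=H\omega$ with $\omega\neq0$.

We apply Corollary~\ref{cor:model}(b) with $\xi=\alpha\wedge\omega+d''\omega$. Horizontal forms have degree at most $N$ in $dx$, so the term $d''\omega$ does not contribute, and
\begin{equation}\label{eq:pair}
\phi*\psi=N!\int\alpha\wedge\omega\wedge\tau_\psi,\qquad\psi\in\Val_r^\infty.
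\end{equation}
If $r=1$, the choice $\psi=\mu^N$ and the hypothesis on $\phi$ show that $\int_{S^{n-1}}\omega=0$. For any $r$, take $\psi=\overline\phi*\mu^{n-2r}$ in \eqref{eq:pair}. By \eqref{eq:LH} and Proposition~\ref{pro:linear}(c),
$$\phi*\overline\phi*\mu^{n-2r}=-\frac{N!}{N-2p}\int\alpha\wedge\omega\wedge L^{N-2p}\,\overline{P\omega}=(-1)^r\,(n-2r)!\,(\omega,P\omega).$$
This is \eqref{eq:Q}, and $(\omega,P\omega)>0$ by Lemma~\ref{lem:P}.
\end{proof}

\section{Highest weight vectors}\label{s:hwv}

Theorem~\ref{thm:dec} also shows quickly that the highest weight vectors of \cite{KW} are non-zero. Let $1\leq k\leq\frac n2$. On $\RR^n\times\RR^n$ consider the Euler field $E=\sum u_i\,\partial/\partial u_i$ and
\begin{align*}
\zeta_j&=u_{2j-1}-\sqrt{-1}\,u_{2j},&Y&=d\zeta_1\wedge\dots\wedge d\zeta_k,\\
z_j&=x_{2j-1}-\sqrt{-1}\,x_{2j},&Z&=dz_1\wedge\dots\wedge dz_k.
\end{align*}
We choose the maximal torus and the positive roots of $\SO(n)$ as in \cite{KW}. Then $\zeta_j$ has the weight $\epsilon_j$, each positive root vector maps $\zeta_j$ into the span of $\zeta_1,\dots,\zeta_{j-1}$, and the same holds for the $z_j$.

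\begin{theorem}\label{thm:hwv}
Let $1\leq k\leq\min\{r,n-r\}$ and $m\geq2$, and put
$$\theta=*_1^{-1}\big(\zeta_1^{m-2}\,\iota_EY\wedge Z\wedge(d\alpha)^{r-k}\big).$$
Then $[\theta]\in\Val_{n-r}^\infty$ is a non-zero highest weight vector of weight $m\epsilon_1+2\epsilon_2+\dots+2\epsilon_k$.
\end{theorem}

\begin{proof}
The function $\zeta_1$ is a highest weight vector of weight $\epsilon_1$, and $Y$ and $Z$ are highest weight vectors of weight $\epsilon_1+\dots+\epsilon_k$. All operations used to form $[\theta]$ commute with $\SO(n)$. It remains to prove that $[\theta]\neq0$.

The horizontal form $\omega=\zeta_1^{m-2}\,\iota_EY\wedge\iota_TZ$ on $S\RR^n$ is non-zero at $u=e_1$. We claim that $\omega\in\calT_{k-1}$. Contracting $d\zeta_j\wedge Y=0$ with $E$ gives $d\zeta_j\wedge\iota_EY=\zeta_jY$, whence $\iota_EY\wedge\calL_TZ=\pm Y\wedge\iota_TZ$. Contracting this with $T$ shows that $B\omega=0$.

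Up to sign, the components of $\omega$ are the forms $\zeta_1^{m-2}\zeta_j\,\iota_EY$. They are coclosed on $\RR^n$, because the complex bilinear inner product vanishes on the span of the $d\zeta_j$. They are also homogeneous and annihilated by $\iota_E$. In polar coordinates they are therefore a power of the radius times a form on the sphere, and that form is coclosed. For $k=1$, the function $\omega=\zeta_1^m$ is orthogonal to the linear functions. This proves the claim.

The forms $*_1\theta$ and $\pm L^{r-k}(\alpha\wedge\omega+d''\omega)$ have the same contraction with $T$, so their images under $*_1^{-1}$ differ by a vertical form. Since $D$ annihilates vertical forms, $\tau_{[\theta]}=\pm L^{r-k}H\omega$. This is non-zero by Theorem~\ref{thm:dec}.
\end{proof}

\begin{remark}
Let $\kappa=*_1^{-1}\big(Y\wedge Z\wedge(d\alpha)^{r-k}\big)$ on $\RR^n\times\RR^n$. As $*_1$ turns $\calL_T$ into $\pm L$, we have $\kappa=\pm Y\wedge\calL_T^{r-k}(*_1^{-1}Z)$. Expanding the determinant that defines the form $\omega_{n-r,k,m}$ of \cite{KW}, one finds that this form is a non-zero multiple of $\theta'=\zeta_1^{m-2}\iota_E\kappa$. Cartan's formula gives
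$$d\theta'=(m+r-2)\,\zeta_1^{m-2}\kappa,\qquad d\theta=\pm(m+k-2)\,\zeta_1^{m-2}\kappa.$$
Closed forms define the zero valuation by Theorem~\ref{thm:forms}(b). Hence the valuation $\phi_{n-r,k,m}$ of \cite{KW} is a non-zero multiple of $[\theta]$.
\end{remark}

\end{document}
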